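\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sign}{sign}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bg}{\bar g}

\title{\bfseries The non null Kerr-Schild gauge:\\ exact criterion and vacuum metrics over flat space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A metric is deformed by the square of a non null vector of constant norm. We show that the Ricci tensor changes by a Fierz-Pauli term plus a term quadratic in the twist. On a Riemannian or Lorentzian background, a solution of the Fierz-Pauli equation therefore preserves the Ricci tensor if and only if the vector is hypersurface orthogonal. It need not be closed or geodesic. We then classify the resulting vacuum metrics over flat space, in every dimension $n\geq4$ and without assuming any symmetry. They are locally flat, of type N, or Schwarzschild-Tangherlini metrics and their products and cones. For a timelike vector type N does not occur and the list is explicit. Finally, for a timelike vector with the fall-off of an isolated mass, we prove that the vacuum equations alone force the Schwarzschild-Tangherlini metric near infinity.
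\end{abstract}

\tableofcontents

\section{Introduction}

Since Einstein's equations are not linear, a solution of the linearized equations is normally just the first term of an infinite series. The classical exception is the Kerr-Schild gauge,
\begin{equation}\label{KS}
g_{\mu\nu}=\bg_{\mu\nu}+\kappa^2A_\mu A_\nu ,
\end{equation}
with $A$ null. Two facts make it useful. First, on a vacuum background the Fierz-Pauli equation
\begin{equation}\label{FP}
FP_{\mu\nu}\equiv\tfrac12\left[\bar\nabla_\rho\bar\nabla_\mu(A_\nu A^\rho)+\bar\nabla_\rho\bar\nabla_\nu(A_\mu A^\rho)-\bar\Box(A_\mu A_\nu)\right]=0
\end{equation}
implies the full vacuum equations \cite{GG,Xan,AA1}. Second, over four-dimensional Minkowski space the equations can be integrated, and the Kerr metric is among the solutions \cite{KS,DKS}.

\'Alvarez and Anero \cite{AA2} studied \eqref{KS} when $A^2$ is a nonzero constant. They showed that \eqref{FP} is then insufficient, and proved that
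\begin{equation}\label{AA}
FP_{\mu\nu}=0\quad\text{and}\quad \dd A=0\qquad\Longrightarrow\qquad R_{\mu\nu}=\bar R_{\mu\nu}.
\end{equation}
They also presented the condition $\dd A=0$, which makes $A$ geodesic, as necessary.

The same deformation appears elsewhere. Olea \cite{Olea} computed its curvature, obtaining the Ricci tensor under a normality assumption on $\bar\nabla A$. Barbero and Villase\~nor \cite{BV} showed how the twist of $A$ enters the deformed Einstein-Hilbert action. For flat $\bg$ and timelike $A$, \eqref{KS} is Gordon's optical metric \cite{Gordon} with constant refractive index. The Schwarzschild metric is known to have a Gordon form \cite{Ros,GL,LTV}. Liberati, Tricella and Visser \cite{LTV} found approximate Gordon forms of the Kerr metric and asked for an exact one.

We obtain non null counterparts of both classical facts.
\begin{itemize}
\item Theorem \ref{t1} replaces \eqref{AA} by a necessary and sufficient condition, valid on any background. In Riemannian or Lorentzian signature it is $A\wedge\dd A=0$.
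\item Theorem \ref{t2} classifies the vacuum metrics obtained in this way from flat space. It also shows that a variable norm gives no new one-parameter families.
\item Theorem \ref{t3} removes the Fierz-Pauli hypothesis for timelike $A$, under fall-off conditions.
\end{itemize}
The examples of Section \ref{ex} show that $\dd A=0$ is not necessary, and that without \eqref{FP} even $A\wedge\dd A=0$ is not.

All fields are smooth, the dimension is $n\geq4$, and Lorentzian signature is mostly plus. The constant $\kappa^2\neq0$ may have either sign.

\section{Curvature in the non null gauge}\label{curv}

Let $A^2$ be a nonzero constant, and put
\[
\epsilon=\sign A^2,\qquad \lambda=1+\kappa^2A^2\neq0,1 .
\]
The parameter of \cite{AA2} is $\xi=-1/\lambda$. Let $u$ be the $\bg$-unit vector along $A$, and let $\theta=\epsilon\,\bg(u,\cdot)$, so that $\theta(u)=1$. Both metrics belong to the family
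\[
g_s=\gamma+s\,\theta^2,\qquad \bg=g_\epsilon,\qquad g=g_{\epsilon\lambda},
\]
where $\gamma$ is a metric on $H=\ker\theta$ and $\gamma(u,\cdot)=0$.

The letters $X,Y,Z$ denote sections of $H$, and a superscript $H$ denotes projection along $u$. A dot is the derivation given by $\dot f=u(f)$ and $\dot X=[u,X]^H$. The expansion tensor, the twist and the acceleration form are
\[
K=\tfrac12\dot\gamma,\qquad \omega(X,Y)=-\tfrac12\theta([X,Y]),\qquad a(X)=\theta([u,X]).
\]
They do not depend on $s$. Note that $\omega=0$ means $A\wedge\dd A=0$, whereas $\dd A=0$ means $\omega=a=0$.

Indices on $H$ are moved with $\gamma$, with the convention $\gamma(\omega X,Y)=\omega(X,Y)$. When dotted, $K$ and $\omega$ are regarded as endomorphisms. We write
\[
\Theta=\tr K,\qquad \Omega=-\omega^2,\qquad E=\dot K+\Theta K,\qquad B=K+s\,\omega .
\]
The Koszul formula gives the connection of $g_s$:
\begin{align*}
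\nabla_XY&=D_XY-s^{-1}\gamma(BX,Y)\,u, & \nabla_Xu&=BX,\\
\nabla_uX&=BX+\dot X+a(X)\,u, & \nabla_uu&=-s\,a .
\end{align*}
Here $D_XY\in H$ is independent of $s$. Insert these expressions in $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The result is
\begin{align}
[R(X,Y)Z]^H&=\mathcal R(X,Y)Z-s^{-1}(B\wedge B)(X,Y)Z+2\omega(X,Y)BZ,\label{Ga}\\
R(X,Y)u&=\dd^DB(X,Y)-2s\,\omega(X,Y)\,a,\label{Co}\\
R(X,u)u&=-\dot BX-B^2X-s\,\big(D_Xa+a(X)a\big),\label{Ja}
\end{align}
where
\begin{align*}
\mathcal R(X,Y)Z&=[D_X,D_Y]Z-D_{[X,Y]^H}Z+2\omega(X,Y)\dot Z,\\
(B\wedge B)(X,Y)Z&=\gamma(BY,Z)BX-\gamma(BX,Z)BY,\\
\dd^DB(X,Y)&=(D_XB)Y-(D_YB)X .
\end{align*}
These are the usual equations of a congruence, with the dependence on $s$ made explicit (compare \cite{Olea}).

The Ricci component $\Ric(Y,Z)$ is the trace over $X$ of \eqref{Ga} plus $s^{-1}\gamma(R(Y,u)u,Z)$. The symmetric part of $\dot\omega$ is $-[K,\omega]$. Taking traces, we find
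\begin{align}
\Ric(u,u)&=-\dot\Theta-\tr K^2-s\,(D^ia_i+a^ia_i)+s^2\tr\Omega,\label{Ruu}\\
\Ric(u,X)&=\big[D^jK_{ij}-D_i\Theta+s\,(D^j\omega_{ij}+2a^j\omega_{ij})\big]X^i,\label{RuX}\\
\Ric_{ij}&=-s^{-1}E_{ij}+\big(Q_{ij}-D_{(i}a_{j)}-a_ia_j\big)-2s\,\Omega_{ij}.\label{RXY}
\end{align}
The tensor $Q$ is the symmetrized trace of $\mathcal R$ plus a multiple of $[K,\omega]$, so it does not depend on $s$. When $\omega=0$ it is the Ricci tensor of the leaves of $H$.

\section{The deformations that obey $R_{\mu\nu}=\bar R_{\mu\nu}$}

Since $A^2$ is constant, $FP_{\mu\nu}$ is the linearized Ricci tensor of $A_\mu A_\nu$. Also $\kappa^2A\otimes A=\epsilon(\lambda-1)\theta^2$. Therefore
\[
\mathcal F\equiv\kappa^2FP=\epsilon(\lambda-1)\,\partial_s\Ric[g_s]\big|_{s=\epsilon}.
\]
Put $\Delta=\Ric[g]-\Ric[\bg]$. On $H$, equation \eqref{RXY} gives
\begin{equation}\label{FD}
\mathcal F_{ij}=\epsilon(\lambda-1)(E-2\Omega)_{ij},\qquad
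\Delta_{ij}=\epsilon(\lambda-1)(\lambda^{-1}E-2\Omega)_{ij}.
\end{equation}
Eliminate $E$, and expand the polynomials \eqref{Ruu} and \eqref{RuX} around $s=\epsilon$. This yields the exact identities
\begin{equation}\label{id}
\boxed{\begin{aligned}
\Delta(u,u)&=\mathcal F(u,u)+(\lambda-1)^2\tr\Omega,\\
\Delta(u,X)&=\mathcal F(u,X),\\
\lambda\,\Delta_{ij}&=\mathcal F_{ij}-2\epsilon(\lambda-1)^2\,\Omega_{ij}.
\end{aligned}}
\end{equation}

\begin{theorem}\label{t1}
Let $\bg$ be any metric and let $A^2$ be a nonzero constant. Any two of the conditions
\[
\text{\rm(i)}\ \ FP_{\mu\nu}=0,\qquad \text{\rm(ii)}\ \ R_{\mu\nu}=\bar R_{\mu\nu},\qquad \text{\rm(iii)}\ \ \omega^2=0
\]
imply the third, and then all the metrics $g_s$ have the same Ricci tensor. If $\bg$ is Riemannian or Lorentzian, {\rm(iii)} is equivalent to $A\wedge\dd A=0$.
\end{theorem}

\begin{proof}
The first claim is immediate from \eqref{id}. Conditions (i) and (iii) do not involve $\lambda$, so they give (ii) for every $\lambda$.

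If $\omega^2=0$, then $\gamma(\omega X,\omega Y)=0$, so the image of $\omega$ is totally null. When $\gamma$ is definite or Lorentzian this forces $\rank\omega\leq1$. A skew form has even rank, so $\omega=0$.
\end{proof}

The restriction on the signature is needed. The metrics $2\dd x_1\dd y_1+2\dd x_2\dd y_2+s(\dd z+x_1\dd x_2)^2$ have $K=a=0$, $Q=0$, and a parallel $\omega\neq0$ with $\omega^2=0$. They are all Ricci flat.

Suppose now that $\omega=0$. Locally $\theta=N\dd t$ with $N>0$, and in comoving coordinates $u=N^{-1}\partial_t$ and $a=D\ln N$. By \eqref{Ruu}--\eqref{RXY}, the whole family is Ricci flat if and only if
\begin{gather}
N\Ric[\gamma]_{ij}=D_iD_jN,\qquad D^iD_iN=0,\label{static}\\
\dot K+\Theta K=0,\qquad \Theta^2=\tr K^2,\qquad D^jK_{ij}=D_i\Theta .\label{vtd}
\end{gather}
Thus each leaf is a static vacuum space with potential $N$, and the leaves evolve by the velocity dominated equations of \cite{ELS}. The case treated in \cite{AA2} is $N=1$.

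\section{The general deformation of flat space}\label{flat}

\begin{theorem}\label{t2}
Let $\bg=\eta$ be the Euclidean or the Minkowski metric. Assume one of the following.
\begin{itemize}
\item[\rm(a)] $A^2$ is a nonzero constant, $FP_{\mu\nu}=0$, and $g$ is Ricci flat.
\item[\rm(b)] $A$ is nowhere null, with arbitrary norm, and \eqref{KS} is a Ricci flat metric for three different nonzero values of $\kappa^2$.
\end{itemize}
Then each point of an open dense set has a neighbourhood on which $g$ is of one of three kinds.
\begin{itemize}
\item[\rm(I)] It is flat.
\item[\rm(II)] It has the form
\begin{equation}\label{Kot}
g=\eta_q+W^2\Big(\pm F\,\dd T^2+\frac{\dd\rho^2}{F}+\rho^2\sigma\Big),\qquad F=k-c\rho^2-\frac{2M}{\rho^{m-1}} .
\end{equation}
Here $M\neq0$, and $\sigma$ has dimension $m\geq2$ and constant curvature $k$. The metric $\eta_q$ is flat of dimension $q=n-m-2$, $W$ is an affine function on it, and $c=|\dd W|^2$. If $q=0$, then $W=1$.
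\item[\rm(III)] It is of type N: $R_{\mu\nu\rho\sigma}=\ell_{[\mu}\Psi_{\nu][\rho}\ell_{\sigma]}$, with $\ell$ null and $\Psi\ell=0$. This requires $\eta$ Minkowskian and $A$ spacelike.
\end{itemize}
If $A$ is timelike and $g$ is Lorentzian, the non-flat solutions are exactly the metrics \eqref{Kot} with the lower sign and with $\sigma$ and $\eta_q$ positive definite.
\end{theorem}

For $n=4$, the metrics \eqref{Kot} are Schwarzschild and its plane, hyperbolic and Wick rotated relatives. In higher dimensions they also include black branes ($W$ constant) and cones over Schwarzschild-de Sitter. We first assume (a). Case (b) is reduced to it in Section \ref{var}.

By Theorem \ref{t1}, $\omega=0$ and \eqref{static}--\eqref{vtd} hold. Put $P=\Theta K-K^2$. By \eqref{Ga}--\eqref{Ja}, flatness of $g_\epsilon$ means
\begin{equation}\label{fl}
\mathcal R=\epsilon\,K\wedge K,\qquad \dd^DK=0,\qquad D^2N=\epsilon NP ,
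\end{equation}
where $D^2N$ is the Hessian. The curvature of $g$ is then
\begin{equation}\label{Rg}
\begin{gathered}
R(X,Y)Z=\epsilon(1-\lambda^{-1})(K\wedge K)(X,Y)Z,\\
R(X,Y)u=0,\qquad R(X,u)u=(1-\lambda)PX .
\end{gathered}
\end{equation}

If $\rank K\leq1$, this vanishes. If $\rank K=2$, write $K=K^{ab}v_a\otimes v_b$ in a basis $v_1,v_2$ of its image. Then
\[
0=\Theta^2-\tr K^2=2\det(K^{ab})\det\gamma(v_a,v_b).
\]
So the image is a degenerate plane, spanned by a null vector $\ell$ and an orthogonal unit vector $e$. In particular $\gamma$ is Lorentzian and $A$ is spacelike. Moreover $K\wedge K\propto(\ell\wedge e)\otimes(\ell\wedge e)$ and $P\propto\ell\otimes\ell$, which is case (III). It remains to understand $\rank K\geq3$.

We use one fact from linear algebra \cite{ON}. A self-adjoint operator on a Lorentzian vector space has at most one nontrivial Jordan block, and its size is at most three. Hence a nilpotent $K$ has rank at most two.

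Put $\Phi=NK$ and $\vartheta=\tr\Phi$. Equations \eqref{vtd} give $\vartheta^2=\tr\Phi^2$ and
\begin{equation}\label{ev}
\partial_t\gamma=2\gamma(\Phi\,\cdot,\cdot),\qquad \partial_tK=-\vartheta K,\qquad \partial_t\Phi=\chi\Phi,\qquad \chi\equiv\partial_t\ln N-\vartheta .
\end{equation}
For a one-form $b$ and an endomorphism $S$, write $(b\wedge S)(X,Y)=b(X)SY-b(Y)SX$. The Nijenhuis tensor of $\Phi$ is
\begin{align*}
\mathcal N_\Phi(X,Y)&=[\Phi X,\Phi Y]-\Phi[\Phi X,Y]-\Phi[X,\Phi Y]+\Phi^2[X,Y]\\
&=(D_{\Phi X}\Phi)Y-(D_{\Phi Y}\Phi)X-\Phi\,\dd^D\Phi(X,Y).
\end{align*}
The key point is that the time derivative of the Codazzi equation does not involve the metric.

\begin{lemma}\label{l1}
Put $\mathcal L_\Phi(b)=(b\circ\Phi)\wedge\Phi+b\wedge(\vartheta\Phi-\Phi^2)$. Then
\begin{equation}\label{Nij}
\mathcal N_\Phi+D\vartheta\wedge\Phi=0,\qquad \mathcal L_\Phi(D\chi)=0 .
\end{equation}
\end{lemma}

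\begin{proof}
The tensor $DK$ is totally symmetric and $D\Phi=N(DK+a\otimes K)$. So the time derivative of the connection of the leaves is
\[
\Gamma'(X,Y)=(D_Y\Phi)X+a(X)\Phi Y-\gamma(\Phi X,Y)\,a .
\]
Differentiate $\dd^DK=0$ with respect to $t$ and multiply by $N$. This gives
\[
(D\vartheta\wedge\Phi)(X,Y)=\Gamma'(X,\Phi Y)-\Gamma'(Y,\Phi X)=(D_{\Phi Y}\Phi)X-(D_{\Phi X}\Phi)Y+(a\wedge\Phi^2)(X,Y).
\]
Since $\dd^D\Phi=a\wedge\Phi$, the right side is $-\mathcal N_\Phi(X,Y)$. This is the first equation.

Call its left side $\mathcal T[\Phi]$. For any function $f$,
\begin{equation}\label{sc}
\mathcal T[f\Phi]=f^2\,\mathcal T[\Phi]+f\,\mathcal L_\Phi(Df).
\end{equation}
By \eqref{ev}, $\Phi(t)=f\,\Phi(t_0)$ with $f=\exp\int_{t_0}^t\chi$. Differentiating \eqref{sc} at $t=t_0$ gives the second equation.
\end{proof}

Each point of an open dense set has a neighbourhood on which $D\chi$ vanishes either identically or nowhere. We take the two alternatives in turn.

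\subsection{The first alternative: $D\chi=0$}

We show that $\rank K\leq2$. After a reparametrization of $t$ we have $\chi=0$. Then $\Phi$ is independent of $t$, and
\[
\gamma=\gamma_0(e^{2t\Phi}\cdot,\cdot),\qquad N=N_0\,e^{t\vartheta}.
\]
By continuity, it suffices to work where the eigenvalues $\varphi_\alpha$ of $\Phi$ have constant multiplicities. Let $H_\alpha$ be the complex generalized eigenspaces, which are mutually orthogonal. Let $\Pi_\alpha$ be the projections onto them, and let $\Phi_\alpha$ be the restrictions of $\Phi$. The components of the gradient of $N$ are
\[
Z_\beta=\Pi_\beta\grad N=Ne^{-2t\Phi}\,\Pi_\beta\grad_0(\ln N_0+t\vartheta).
\]
So $Z_\beta$ is $Ne^{-2t\varphi_\beta}$ times a polynomial in $t$.

Let $\Sigma_\alpha(Z)$ be the endomorphism of $H_\alpha$ associated with the restriction of $\frac12L_Z\gamma$. For $X,Y\in H_\alpha$,
\[
(L_Z\gamma)(X,Y)=Z\gamma(X,Y)-\gamma(\Pi_\alpha[Z,X],Y)-\gamma(X,\Pi_\alpha[Z,Y]).
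\]
This involves only $\gamma|_{H_\alpha}$. That block is $e^{2t\varphi_\alpha}$ times a polynomial, and its inverse is $e^{-2t\varphi_\alpha}$ times a polynomial. Hence $N^{-1}\Sigma_\alpha(Z_\beta)$ is $e^{-2t\varphi_\beta}$ times a polynomial. The last equation in \eqref{fl} reads
\begin{equation}\label{ex1}
\sum_\beta N^{-1}\Sigma_\alpha(Z_\beta)=\epsilon N_0^{-2}\,e^{-2t\vartheta}\,\Phi_\alpha(\vartheta-\Phi_\alpha).
\end{equation}

At each point of the leaf, terms with different exponents are linearly independent functions of $t$. If $\vartheta$ were not an eigenvalue, the right side would vanish for all $\alpha$. This would give $\Phi=0$, and $\vartheta=0$ would be an eigenvalue after all.

So $\vartheta$ is an eigenvalue. Call its generalized eigenspace $H_*$ and put $Z=Z_*$. Then \eqref{ex1} gives
\begin{equation}\label{Sig}
\Sigma_\alpha(Z)=\epsilon N^{-1}\Phi_\alpha(\vartheta-\Phi_\alpha).
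\end{equation}
Since $\tr\Phi^2=\vartheta^2$, the squares of the other $n-2$ eigenvalues, counted with multiplicity, add up to zero. If $\gamma$ is definite they all vanish, so $\rank\Phi\leq1$ and we are done.

Let $\gamma$ be Lorentzian, so that $\epsilon=1$. We may assume that $\Phi$ is not nilpotent.
\begin{itemize}
\item If the spectrum is real, $\vartheta\neq0$ is simple and the other eigenvalues vanish. If $H_*$ is timelike, its complement is definite and $\rank\Phi=1$.
\item If the spectrum is not real, a conjugate pair of eigenvalues spans an indefinite real subspace. Then $H_*$, being orthogonal to it, is positive definite.
\end{itemize}
We are left with the case in which $H_*$ is positive definite, so that $\Phi Z=\vartheta Z$.

Fix $\alpha\neq*$ and let $S=\Pi_\alpha DZ|_{H_\alpha}$, whose symmetric part is $\Sigma_\alpha(Z)$. Evaluate the first equation of \eqref{Nij} and the equation $\dd^DK=0$ on $(Z,X)$, with $X\in H_\alpha$, and project on $H_\alpha$. This gives
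\[
(\vartheta-\Phi_\alpha)(L_Z\Phi)_\alpha=-Z(\vartheta)\,\Phi_\alpha,\qquad (L_ZK)_\alpha=N^{-1}S\,(\vartheta-\Phi_\alpha).
\]
On the other hand, $K=\Phi/N$ and $Z(N)=|Z|^2$ give
\[
(L_ZK)_\alpha=N^{-1}(L_Z\Phi)_\alpha-N^{-2}|Z|^2\Phi_\alpha .
\]
It follows that $S$ is a polynomial in $\Phi_\alpha$. It is therefore symmetric and equal to \eqref{Sig}. Combining the three equations,
\begin{equation}\label{res}
\Phi_\alpha\Big[(\vartheta-\Phi_\alpha)^2+|Z|^2+NZ(\vartheta)\,(\vartheta-\Phi_\alpha)^{-1}\Big]=0 .
\end{equation}

Now $Z=Ne^{-2t\vartheta}(Y_0+tY_1)$, where $Y_0=\Pi_*\grad_0\ln N_0$ and $Y_1=\Pi_*\grad_0\vartheta$. Thus
\[
|Z|^2=N_0^2\,|Y_0+tY_1|_0^2,\qquad NZ(\vartheta)=N_0^2\,\gamma_0(Y_0+tY_1,Y_1).
\]
Suppose $\Phi_\alpha\neq0$. The coefficient of $t^2$ in \eqref{res} gives $Y_1=0$. The bracket must be singular, so $\varphi_\alpha=\vartheta\pm i|Z|$. Since $\varphi_\alpha\neq\vartheta$, this eigenvalue is not real.

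For real spectrum we conclude that $\Phi_\alpha=0$ for all $\alpha\neq*$, so $\rank\Phi\leq1$. For non-real spectrum there are $j\geq2$ nonzero eigenvalues, all with real part $\vartheta$. Taking the trace gives $j\vartheta=\vartheta$, so $\vartheta=0$. But then $\tr\Phi^2<0$, which contradicts $\tr\Phi^2=\vartheta^2$.

\subsection{The second alternative: $D\chi\neq0$}\label{second}

\begin{lemma}\label{l2}
Suppose $\mathcal L_\Phi(b)=0$ for some $b\neq0$, and $\rank\Phi\geq3$. Then $\Phi=\vartheta\,p$, where $p$ is diagonalizable with eigenvalues
\begin{equation}\label{spec}
p_1=\frac{1-m}{1+m}\ \ (\text{once}),\qquad p_2=\frac{2}{1+m}\ \ (m\geq2\text{ times}),\qquad p_0=0\ \ (q\text{ times}).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $b$ and $b\circ\Phi$ are independent. Choose $X$ with $b(X)=0$ and $b(\Phi X)=1$. For every $Y$ annihilated by both forms, $\mathcal L_\Phi(b)(X,Y)=\Phi Y$. So $\rank\Phi\leq2$, which is excluded.

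Hence $b\circ\Phi=\varphi_1b$. The equation now says that $\Phi(\varphi_2-\Phi)=0$ on the invariant hyperplane $\ker b$, where $\varphi_2=\vartheta+\varphi_1$. If $\varphi_2=0$, the trace gives $\vartheta=\varphi_1$, so both vanish and $\Phi$ is nilpotent. This is excluded too.

So $\Phi$ is diagonalizable on $\ker b$, with eigenvalues $\varphi_2$ ($m$ times) and $0$. The rank condition gives $m\geq2$. The trace $\vartheta=\varphi_1+m\varphi_2$ gives $2\varphi_1=(1-m)\varphi_2$. This differs from $0$ and from $2\varphi_2$, and the claim follows.
\end{proof}

We now integrate the equations on any open set where \eqref{spec} holds with fixed $m$. By \eqref{ev}, $p$ and its eigenspaces $H_1,H_2,H_0$ do not depend on $t$. By \eqref{Nij} and \eqref{sc},
\[
\mathcal N_p+\mathcal L_p(D\ln|\vartheta|)=0 .
\]
Evaluate this on $X\in H_i$ and $Y\in H_j$. The second term lies in $H_i+H_j$. The first is $(p-p_i)(p-p_j)[X,Y]$, which lies in the sum of the other eigenspaces. So both vanish, and every $H_i+H_j$ is integrable.

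There are thus coordinates $x,\zeta,z$ along $H_1,H_2,H_0$, in which $\gamma=\gamma_1+\gamma_2+\gamma_0$ is block diagonal. (In this subsection $\gamma_0$ is the block on $H_0$.) Put $y=-\ln|\Theta|$, so that $\partial_ty=\vartheta$.

The Codazzi equation on two independent vectors of $H_2$ gives $\partial_\zeta y=0$. On a coordinate vector $Z\in H_i$ and a vector of $H_j$, with $j\neq i$, it gives
\[
\tfrac12\,\partial_Z\gamma_j=\frac{p_j}{p_j-p_i}\,(\partial_Zy)\,\gamma_j .
\]
Also $\frac12\partial_t\gamma_j=p_j(\partial_ty)\gamma_j$. So $\gamma_0$ depends only on $z$, and $\gamma_1$ does not depend on $\zeta$. Since $p_2-p_1=1$, we also have
\[
\tfrac12\partial_t\gamma_2=p_2y_t\,\gamma_2,\qquad \tfrac12\partial_x\gamma_2=p_2y_x\,\gamma_2,\qquad \tfrac12\partial_z\gamma_j=y_z\,\gamma_j\quad(j=1,2).
\]
As $p_2\neq1$, equality of mixed derivatives forces $y_{tz}=y_{xz}=0$. We may therefore write
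\begin{equation}\label{Wrho}
|\Theta|^{-1}=W(z)\,\rho(t,x)^{1/p_2}.
\end{equation}
Integrating, and using $N=y_t/\Theta$, we obtain
\[
g_s=\gamma_0(z)+W^2\big(g^{(2)}_s+\rho^2\sigma(\zeta)\big),\qquad g_s^{(2)}=s\,\tilde N^2\dd t^2\pm L^2\dd x^2 .
\]
Here $L$ and $\tilde N=N/W$ depend only on $(t,x)$, and $\rho_t^2/\tilde N^2=p_2^2\,\rho^{1-m}$.

Apply the curvature formulas for warped products \cite{ON} to the flat metric $g_\epsilon$. They show that $\gamma_0$ is flat, that $W$ is affine, and that $g_\epsilon^{(2)}+\rho^2\sigma$ has constant curvature $c=|\dd W|^2$. In turn, $\sigma$ has constant curvature $k$, and $|\dd\rho|^2=k-c\rho^2$ in the metric $g^{(2)}_\epsilon$. In the metric $g^{(2)}_s$ we then have
\[
|\dd\rho|^2=k-c\rho^2+(s^{-1}-\epsilon)\,p_2^2\,\rho^{1-m}\equiv F(\rho).
\]

The last step is Birkhoff's argument. Since $g_s$ is Ricci flat, $g_s^{(2)}+\rho^2\sigma$ is Einstein. So the Hessian of $\rho$ is proportional to $g_s^{(2)}$, and the dual of $*\dd\rho$ is a Killing vector $\partial_T$. On the dense set where $F\neq0$,
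\[
g^{(2)}_s=\pm F\,\dd T^2+\dd\rho^2/F .
\]
This is \eqref{Kot}.

For the converse, choose $\mu>0$ and put $v^2=\mu\rho^{1-m}$ and $G=k-c\rho^2+v^2$. On any compact range of $\rho>0$ we have $G>0$ if $\mu$ is large. Consider
\begin{equation}\label{conv}
g_s^{(2)}=s\,G\,\dd t^2+G^{-1}\big(\dd\rho-\sqrt G\,v\,\dd t\big)^2,\qquad s=-\lambda<0 .
\end{equation}
This metric is independent of $t$, has determinant $-\lambda$, and satisfies $|\dd\rho|^2=G-v^2/\lambda$. It therefore gives \eqref{Kot} with the lower sign and with
\[
2M=(\lambda^{-1}-1)\,\mu .
\]
For $\lambda=1$ the full metric is flat, and every $M\neq0$ is attained for $\mu$ large enough. The whole family is Ricci flat, so (a) and (b) both hold.

\subsection{Variable norm}\label{var}

Assume (b). Now $\lambda=1+\kappa^2A^2$ is a function. With $\psi=\ln|A^2|$, it obeys $\dd\lambda=(\lambda-1)\dd\psi$.

Section \ref{curv} applies to $g$ with $s=\epsilon\sign\lambda$, after replacing $\theta$ by $|\lambda|^{1/2}\theta$. This replacement leaves $D$, $\mathcal R$ and $Q$ unchanged, while
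\[
K\to|\lambda|^{-1/2}K,\qquad \omega\to|\lambda|^{1/2}\omega,\qquad a\to a+\tfrac12(1-\lambda^{-1})D\psi .
\]
At a fixed point, \eqref{RXY} becomes
\[
\Ric_{ij}=\lambda^{-2}\Big(\tfrac14D_i\psi D_j\psi-\tfrac\epsilon2\dot\psi K_{ij}\Big)+\lambda^{-1}C_{ij}+C'_{ij}-2\epsilon\lambda\,\Omega_{ij},
\]
with $C$ and $C'$ independent of $\kappa^2$. This vanishes for four values of $\lambda$, counting $\lambda=1$, so all four coefficients vanish. Hence
\[
\omega=0,\qquad D\psi\otimes D\psi=2\epsilon\dot\psi K .
\]

On an open set where $\dd\psi=0$, Theorem \ref{t1} brings us back to (a).

Where $\dd\psi\neq0$, we must have $\dot\psi\neq0$. So $K$ is a multiple of $D\psi\otimes D\psi$, and therefore $K\wedge K=0$ and $D\lambda\wedge K=0$. Flatness of $\eta$ gives $\mathcal R=0$ and $\dd^DK=0$. It follows that \eqref{Ga} and \eqref{Co} vanish for $g$ as well. The remaining components \eqref{Ja} vanish because $g$ is Ricci flat. So $g$ is flat there, and Theorem \ref{t2} is proved. \qed

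\section{Dropping the Fierz-Pauli equation}

A single Ricci flat deformation need not satisfy \eqref{FP}, and by Theorem \ref{t1} it then has twist. We show that this cannot happen for a timelike vector far from an isolated mass. No stationarity or other symmetry is assumed.

\begin{theorem}\label{t3}
Let $\eta$ be the Minkowski metric on the region $r>r_0$, where $r$ is the spatial radius and the time is unrestricted. Let $A$ be timelike of constant norm, and let $g$ be Lorentzian and Ricci flat. Suppose that, in Cartesian components and for some constant $C$,
\begin{equation}\label{fall}
|u|\leq C,\qquad |\partial u|\leq C\,r^{-(n-1)/2},\qquad R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\geq C^{-1}r^{-2(n-1)} .
\end{equation}
Then, for $r$ large enough, $A\wedge\dd A=0$, the Fierz-Pauli equation holds, and $g$ is locally isometric to the Schwarzschild-Tangherlini metric.
\end{theorem}

The last inequality in \eqref{fall} is the behaviour of a field with nonzero mass. The flow \eqref{conv} with $k=1$ and $q=0$ satisfies all three.

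\begin{proof}
Here $\epsilon=-1$, $\lambda>0$ and $\gamma$ is positive definite. Put $w=\tr\Omega=|\omega|^2$.

\emph{Transport along the flow.} By \eqref{FD}, $E=2\lambda\Omega$. The polynomial \eqref{Ruu} vanishes at $s=-1$ and at $s=-\lambda$, so its constant term is $\lambda w$. Therefore
\begin{equation}\label{tr1}
\dot K+\Theta K=2\lambda\Omega,\qquad \dot\Theta+\Theta^2=2\lambda w,\qquad \Theta^2-|K|^2=3\lambda w .
\end{equation}
In particular $|K|\leq|\Theta|$, $3\lambda w\leq\Theta^2$, and $\dot\Theta\leq-\Theta^2/3$. Differentiating the third equation and using the other two, we get
\[
3\dot w=-2\Theta w-4\tr(K\Omega).
\]
The nonzero eigenvalues of $\Omega$ are positive and come in equal pairs, so $|\Omega|\leq w/\sqrt2$. Hence
\begin{equation}\label{tr2}
|\dot w|\leq\tfrac{2+2\sqrt2}{3}\,|\Theta|\,w\leq\tfrac53\,|\Theta|\,w .
\end{equation}

\emph{Decay of the twist.} By \eqref{fall}, $K$, $\omega$ and $a$ are $O(r^{-(n-1)/2})$. Subtract from \eqref{Ga} its value at $s=-1$, which is zero. This shows that $R_{ijkl}=O(\Theta^2)$ in an adapted orthonormal frame. Ricci flatness then gives $R_{i0j0}=O(\Theta^2)$. The Kretschmann scalar is
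\[
|R_{ijkl}|^2+4|R_{i0j0}|^2-4|R_{ijk0}|^2 .
\]
Its lower bound therefore implies, for some constant $C_1$,
\begin{equation}\label{Th}
C_1^{-1}r^{-(n-1)/2}\leq|\Theta|\leq C_1r^{-(n-1)/2},\qquad R_{ijk0}=O(r^{1-n}).
\end{equation}

The same subtraction in \eqref{Co} gives
\[
R(X,Y)u=(1-\lambda)\big[\dd^D\omega(X,Y)-2\omega(X,Y)a\big].
\]
So the tensor $T_{ijk}=D_i\omega_{jk}-D_j\omega_{ik}$ is $O(r^{1-n})$. The same then holds for $2D_i\omega_{jk}=T_{ijk}-T_{jki}+T_{kij}$.

This bounds the derivatives of the locally Lipschitz function $|\omega|$ along $H$, and \eqref{tr2} bounds its derivative along $u$. As $u$ is bounded, the Cartesian gradient of $|\omega|$ is $O(r^{1-n})$. Integrating radially from infinity gives $|\omega|=O(r^{2-n})$. Consequently
\[
\nu\equiv w/\Theta^2=O(r^{3-n}).
\]

\emph{Vanishing of the twist.} By \eqref{Th}, $\Theta$ has a fixed sign. Reversing $u$ if necessary, we take $\Theta>0$. Equations \eqref{tr1} and \eqref{tr2} give
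\[
\dot\nu\geq\Theta\,\nu\,\big(\tfrac13-4\lambda\nu\big).
\]
Choose $r_1>r_0$ so that $12\lambda\nu<1$ for $r\geq r_1$.

Along a flow line $\Theta$ decreases. By \eqref{Th}, a line that starts far enough out therefore stays in $r\geq r_1$. It exists for all positive proper time, because $u$ is bounded. Since $\dot\Theta\leq-\Theta^2/3$, we have $\Theta\to0$ along it. Hence $r\to\infty$ and $\nu\to0$.

But $\nu\geq0$ is non-decreasing along the line, so it vanishes at the starting point. Thus $\omega=0$ for large $r$, and Theorem \ref{t1} gives \eqref{FP}.

\emph{Identification of the metric.} The curvature vanishes nowhere, so $\rank K\geq3$. By Section \ref{flat}, $K/\Theta$ has the spectrum \eqref{spec} on a dense set. By continuity and connectedness it has this spectrum, with a fixed $m$, for all large $r$. So Section \ref{second} applies near every such point.

Suppose $q>0$. The leaves of $H_0$ are totally geodesic for $\eta$. Along their straight lines, $1/\Theta$ is affine by \eqref{Wrho}. These lines are spacelike, so in one of the two directions $r$ increases and grows linearly. This contradicts \eqref{Th}, because $(n-1)/2>1$. Hence $q=0$, $W=1$, $c=0$ and $\rho=\Theta^{-p_2}$.

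The constant $k$ equals $|D\rho|^2-\dot\rho^2$. If $k\leq0$, then $|D(1/\Theta)|\leq|u(1/\Theta)|=1$. So $1/\Theta$ grows at most linearly, which again contradicts \eqref{Th}. Hence $k>0$, $F>0$ for large $r$, and \eqref{Kot} is the Schwarzschild-Tangherlini metric.
\end{proof}

In particular, a rotating Kerr or Myers-Perry metric has no representation of this kind. For the question of \cite{LTV}, this excludes every flow, stationary or not, that has constant refractive index and obeys \eqref{fall}.

\section{Some examples}\label{ex}

\subsection{Schwarzschild}

Take $n=4$, $k=1$ and $\rho=r$ in \eqref{conv}, and let $T$ now denote the Minkowski time, $\dd T=\dd t+vG^{-1/2}\dd r$. With $v=-\sqrt{\mu/r}$ one finds
\[
g=\eta+(1-\lambda)\,\theta^2,\qquad \theta=\sqrt{1+\frac\mu r}\;\dd T+\sqrt{\frac\mu r}\;\dd r .
\]
This is the known Gordon form \cite{Ros,GL,LTV} of the Schwarzschild metric, with $2M=(\lambda^{-1}-1)\mu$. It is Ricci flat for every $\lambda>0$, so it satisfies \eqref{FP}.

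Here $\theta\wedge\dd\theta=0$, but $\dd\theta\neq0$ and the flow accelerates. So the condition $\dd A=0$ in \eqref{AA} is not necessary, even over flat space.

\subsection{pp-waves}

Let $\eta=2\dd U\dd V+\dd x^2+\dd y^2$. We give two spacelike deformations $g=\eta+(\lambda-1)\theta^2$, with $\lambda>0$.

First take
\[
\theta=\cos U\;\dd(x+y\tan U),\qquad |U|<\pi/2 .
\]
Then $\omega=0$ and $N=\cos U$. With $e=-\sin U\,\dd x+\cos U\,\dd y$, the tensor $K$ is $e\otimes\dd U+\dd U\otimes e$ plus a multiple of $\dd U^2$. Thus $\Theta=0$ and $K^2=\dd U^2=-D^2N/N$.

Flatness of $\eta$ and \eqref{Ja} give $\dot K=0$. So \eqref{Ruu}--\eqref{RXY} are independent of $s$, and $g$ is Ricci flat. Since $\rank K=2$, case (III) of Theorem \ref{t2} does occur.

Next take
\[
\theta=\dd y+\big(x+b(U)\,y\big)\dd U,\qquad \theta\wedge\dd\theta=\dd y\wedge\dd x\wedge\dd U\neq0 .
\]
One finds $a=-b\,\dd U$, $\Omega=\frac14\dd U^2$ and $E=(b'-b^2-\frac12)\dd U^2$. The coefficients of $s$ and $s^2$ in \eqref{Ruu} and \eqref{RuX} vanish. By \eqref{FD},
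\[
\Ric[g]=\frac{\lambda-1}{\lambda}\Big(b'-b^2-\frac{\lambda+1}{2}\Big)\dd U^2,\qquad FP\propto\big(b'-b^2-1\big)\dd U^2 .
\]
Fix $\lambda\neq1$ and let $b$ solve $b'=b^2+(\lambda+1)/2$. Then $g$ is Ricci flat, although $A$ twists and $FP\neq0$. It is not flat, since \eqref{Ga} gives
\[
R_{UxUx}=-\frac{(\lambda-1)(3\lambda+1)}{4\lambda}.
\]
So neither (i) nor (iii) in Theorem \ref{t1} follows from (ii) alone.

\section{Conclusions}

For a deformation $\kappa^2A_\mu A_\nu$ of constant nonzero norm, the identities \eqref{id} show that the square of the twist is the only obstruction to passing from the Fierz-Pauli equation to the exact one. In Riemannian or Lorentzian signature the obstruction vanishes precisely when
\[
A_{[\mu}\bar\nabla_\nu A_{\rho]}=0 .
\]

Over flat space the non null gauge is much more rigid than the null one. A timelike solution of the Fierz-Pauli equation that is Ricci flat can only produce flat space or the metrics \eqref{Kot}. Letting the norm vary along a Ricci flat family adds nothing. Under the fall-off \eqref{fall}, the vacuum equations alone single out Schwarzschild-Tangherlini.

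Three questions are not settled here. We have not listed the type N solutions with spacelike $A$. We have not solved \eqref{static}--\eqref{vtd} on curved backgrounds. Finally, we do not know whether a twisting timelike deformation can relate two Ricci flat metrics locally, once the hypotheses of Theorem \ref{t3} are removed.

\end{document}
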